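# Cooling Limit of the Quantum Dissipative Parametric Oscillator in a Blackbody Radiation Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a charged quantum oscillator that starts in correlated equilibrium with a thermal bath and is then exposed to blackbody radiation, a laser field and a modulation of its frequency. Its covariance matrix is known for each prescribed modulation, in terms of functions that generally require numerical evaluation. Here we optimize over all modulations of strength at most $\Lambda$ and over all durations, without Markovian, weak-coupling or rotating-wave approximations. We derive a strengthened uncertainty relation that no such modulation can violate. For large $\Lambda$ we obtain the exact leading term of the lowest reachable energy. For a Drude bath with friction $\gamma$ and cutoff $\Omega$, it lies above the ground-state energy by $\mathcal C\hbar\gamma\Omega^2/(2\pi\Lambda^2)$. The number $\mathcal C$ solves a variational problem that contains no parameter of the environment. The lowest reachable impurity is of exact order $\Lambda^{-3}$. Modulations that attain these limits are constructed.

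## I. Introduction

The damped harmonic oscillator is the standard exactly solvable open quantum system [1–4]. Its solution has been extended to correlated initial states [5] and to parametric driving [6]. Pachón and Brumer [7] combined both features with a laser and a blackbody field, and expressed the covariance matrix through the fundamental solutions of two equations with memory. Those solutions must be computed anew for each modulation, so the formulae leave open which states can be reached. Optimal cooling was proposed in Ref. [7] as an application.

Numerical optimal control shows that non-Markovian driving can cool an oscillator [8,9], but it cannot certify a limit. Analytic limits are known at weak coupling [10] and as general finite-time forms of the third law [11]. Freitas and Paz [12] treated linear refrigerators at arbitrary coupling and identified pair creation as the obstacle to cooling. Their results concern periodic steady states.

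The closest result for arbitrary protocols is classical. Odajima, Honma, Dechant and Van Vu [13] showed that a bounded trap stiffness imposes a floor on the kinetic temperature, however long one waits. They left the quantum problem open.

In this paper we solve that problem, to leading order in the maximal stiffness, for the model of Ref. [7]. The modulation need not be periodic, continuous or stable. The results are:

i. *An uncertainty relation for the driven oscillator.* At all times the covariance matrix keeps a distance from the Heisenberg boundary that does not depend on the protocol (Theorem 1).

ii. *The exact cooling limit.* The lowest energy and the lowest kinetic temperature are found with matching constants in the upper and lower bounds (Theorem 2).

iii. *A sharp third law.* The least impurity is of order $\Lambda^{-3}$, even with unlimited time (Theorem 3).

That an undriven oscillator stays mixed at zero temperature is well known [14]. So is the use of the Reeh–Schlieder property to show that a localized mode is mixed [15], an idea that we borrow. It gives no bound that is uniform over protocols, because a parametric instability can amplify the remote past exponentially. The main new step, Lemma 1, shows that such amplification cannot be hidden from the zero-point noise.

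## II. The Hamiltonian and the Admissible Modulations

We set $\hbar=m=k_{\rm B}=1$. After the Power–Zienau transformation, and a canonical exchange of position and momentum in each field mode [4], the Hamiltonian of Ref. [7] is

$$
H=\frac{p^2}{2}+\frac{\omega(t)^2q^2}{2}-qE_{\rm L}(t)+\sum_j\Big[\frac{p_j^2}{2m_j}+\frac{m_j\omega_j^2}{2}\Big(q_j-\frac{c_j\,q}{m_j\omega_j^2}\Big)^2\Big].\tag{1}
$$

The modes belong to the thermal bath, $b={\rm TB}$, or to the radiation, $b={\rm BB}$. The laser and the radiation couplings are switched on at $t=0$.

Fix $\omega_0>0$ and $\theta\in[0,1]$. A modulation is *admissible* if

$$
\omega(t)^2=\omega_0^2+\Lambda^2k(t),\qquad-\theta\le k(t)\le1,\tag{2}
$$

with $k$ measurable and $k=0$ for $t<0$. For $\theta=0$ the trap can only be stiffened. For $\theta>0$ it can also be inverted.

Each reservoir has a spectral density $J_b(\omega)=\frac\pi2\sum_{j\in b}c_j^2\,\delta(\omega-\omega_j)/(m_j\omega_j)$. In the continuum limit we assume:

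(a) $J_b$ is an odd rational function without real poles, $J_b\ge0$ for $\omega>0$, and $\omega J_b(\omega)\to\kappa_b<\infty$ as $\omega\to\infty$.

(b) $J_{\rm TB}(\omega)/\omega>0$ for all $\omega\ge0$, and $\kappa_{\rm TB}>0$.

We write $\kappa=\kappa_{\rm TB}+\kappa_{\rm BB}$ and allow $J_{\rm BB}=0$. The main example is

$$
J_{\rm TB}=\frac{\gamma\Omega^2\omega}{\Omega^2+\omega^2},\qquad J_{\rm BB}=\tau_e\omega^3f(\omega)^2,\qquad\kappa=\gamma\Omega^2+\tau_e\Omega_{\rm BB}^4 .\tag{3}
$$

Here $\tau_e$ is the radiation-reaction time, and $f=\Omega_{\rm BB}^2/(\Omega_{\rm BB}^2+\omega^2)$ is the form factor quoted in Ref. [7]. The radiation density displayed there contains only one power of $f$. We keep the square, since otherwise the $q^2$ term in Eq. (1) is infinite.

Define

$$
\chi_b(t)=\frac2\pi\int_0^\infty J_b(\omega)\sin\omega t\,d\omega,\qquad\Gamma_b=\frac2\pi\int_0^\infty\frac{J_b(\omega)}{\omega}\,d\omega .
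$$

By (a), $\chi_b$ and its derivative are bounded and decay exponentially on $t>0$.

## III. Initial State

At $t=0$ the oscillator and the bath are in their joint Gibbs state at temperature $T_{\rm TB}\ge0$. The radiation is in an independent thermal state at $T_{\rm BB}\ge0$.

We use the standard representation of the correlated Gibbs state [3,4]. For $t\le0$, the operator $q(t)$ is the stationary solution of the undriven quantum Langevin equation, fed since $t=-\infty$ by free thermal noise. The two noises are independent, centered and Gaussian, with

$$
\langle\xi_b(t)\xi_b(t')\rangle=\frac1\pi\int_{-\infty}^\infty S_b(\omega)e^{i\omega(t-t')}d\omega,\qquad S_b(\omega)=\frac{J_b(\omega)}{e^{\omega/T_b}-1}\ge0 .\tag{4}
$$

For $\omega<0$ one has $S_b\ge|J_b|$ at every temperature. This is the zero-point noise.

## IV. Dynamics of the Oscillator

### A. Reduction to a single function

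Let $\Theta$ be the step function and $K(t)=\omega(t)^2+\Gamma_{\rm TB}+\Theta(t)\Gamma_{\rm BB}$. Eliminating the reservoirs gives $p=\dot q$ and

$$
\ddot q+Kq=\int_{-\infty}^t\!\chi_{\rm TB}(t-t')q(t')dt'+\xi_{\rm TB}+\Theta(t)\Big[\int_0^t\!\chi_{\rm BB}(t-t')q(t')dt'+\xi_{\rm BB}+E_{\rm L}\Big].\tag{5}
$$

Fix $t\ge0$ and complex numbers $\alpha,\beta$, and put $A^\dagger=\alpha q(t)+\beta p(t)$. For $\tau>0$ let $z$ solve the adjoint equation

$$
z''+K(t-\tau)z=\int_0^\tau\big[\chi_{\rm TB}(\tau-\tau')+\Theta(t-\tau)\chi_{\rm BB}(\tau-\tau')\big]z(\tau')\,d\tau',\tag{6}
$$

with $z(0)=\beta$ and $z'(0)=\alpha$. Functions on the positive axis are always extended by zero, and $\hat z(\omega)=\int z(\tau)e^{-i\omega\tau}d\tau$.

For $\tau>t$, Eq. (6) has constant coefficients. Its Laplace denominator is the rational function $\zeta^2+\omega_0^2+\zeta\tilde\gamma(\zeta)$, where

$$
\tilde\gamma(\zeta)=\frac2\pi\int_0^\infty\frac{J_{\rm TB}(\omega)}{\omega}\frac{\zeta}{\zeta^2+\omega^2}\,d\omega .
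$$

By (b), ${\rm Re}\,\tilde\gamma>0$ on the closed right half-plane, so the denominator has no zero there. Hence $z$, $z'$ and $z''$ decay exponentially. The same argument applies to any constant positive frequency with both reservoirs coupled.

Multiply Eq. (5) at time $t-\tau$ by $z(\tau)$ and integrate by parts. With $z_{\rm TB}=z$ and $z_{\rm BB}=z\,\mathbf 1_{[0,t]}$, this gives

$$
A^\dagger=\sum_b\int z_b(\tau)\xi_b(t-\tau)\,d\tau+\int_0^tz(\tau)E_{\rm L}(t-\tau)\,d\tau .
$$

The laser thus changes only the mean. For $Q=\langle A^\dagger A\rangle-|\langle A\rangle|^2$ we obtain

$$
\begin{aligned}
Q&=|\alpha|^2\sigma_{qq}+|\beta|^2\sigma_{pp}+2{\rm Re}(\alpha\bar\beta)\sigma_{qp}-{\rm Im}(\alpha\bar\beta)\\
&=\frac1\pi\sum_b\int S_b(\omega)|\hat z_b(\omega)|^2d\omega ,
\end{aligned}\tag{7}
$$

where $\sigma$ is the symmetrized covariance matrix. This is an operator form of the exact solution of Ref. [7]. Its advantage is that every contribution, including that of the initial correlations, is nonnegative.

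The opposite operator ordering replaces $S_b(\omega)$ by $S_b(-\omega)$. Since $[A,A^\dagger]=2{\rm Im}(\alpha\bar\beta)$, adding the two orderings yields

$$
\int|J_{\rm TB}|\,|\hat z|^2d\omega\le2\pi\big[Q+{\rm Im}(\alpha\bar\beta)\big].\tag{8}
$$

### B. Scaled equation

Put $\lambda^2=\Lambda^2+\omega_0^2+\Gamma_{\rm TB}+\Gamma_{\rm BB}$, so that $\lambda/\Lambda\to1$. Define $u(s)=z(s/\lambda)$ and $u_b(s)=z_b(s/\lambda)$. From now on $k(s)$ denotes the modulation at time $t-s/\lambda$. Then

$$
u''+k_\lambda u=r,\qquad u(0)=\beta,\qquad u'(0)=\alpha/\lambda .\tag{9}
$$

The coefficient $k_\lambda=K/\lambda^2$ satisfies $|k_\lambda|\le1$ and $k_\lambda=k+O(\lambda^{-2})$. It equals $1$ wherever $k=1$.

Let $\|u\|_{(N)}^2=\int_0^\infty|u|^2(1+s)^{-N}ds$ for $N\ge0$. The memory term $r$ is dominated by a causal convolution with $\lambda^{-3}\sum_b|\chi_b(s/\lambda)|$. Because the weight decreases, Young's inequality applies, and

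$$
\|r\|_{(N)}\le\eta\|u\|_{(N)},\quad\eta=\lambda^{-2}\sum_b\int_0^\infty|\chi_b|,\qquad|r(s)|\le C\lambda^{-3}\int_0^s|u| .\tag{10}
$$

Equation (7) becomes

$$
\pi\lambda^2Q=\sum_b\int\lambda S_b(\lambda\omega)\,|\hat u_b(\omega)|^2d\omega .\tag{11}
$$

At fixed temperature the weight $\lambda S_b(\lambda\omega)$ tends to $\kappa_b/|\omega|$ for $\omega<0$ and to zero for $\omega>0$, locally uniformly.

### C. A bound on the influence of the remote past

With $\mu(\omega)=|\omega|/(1+\omega^2)$, set

$$
B^2=\int_{-\infty}^\infty\mu|\hat u|^2d\omega,\qquad B_-^2=\int_{-\infty}^0\mu|\hat u|^2d\omega .
$$

Zero-point noise controls only $B_-$. Nevertheless, because the stiffness is real, $B_-$ controls the growth of $u$.

**Lemma 1.** *There are absolute constants $\eta_0,C>0$ with the following property. If $|u(0)|^2+|u'(0)|^2\le2$, $\eta\le\eta_0$ and $\eta B\le1$, then*

$$
\|u\|_{(7)}+\|u'\|_{(7)}+\|u''\|_{(7)}\le C(1+B_-).
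$$

We shall use the following consequence of Plancherel's theorem. If $v$ vanishes for $s<0$, then

$$
\int|\omega||\hat v|^2d\omega=\iint\frac{|v(s)-v(s')|^2}{(s-s')^2}\,ds\,ds'\ \ge\ 2\int_0^\infty\frac{|v|^2}{s}\,ds .\tag{12}
$$

The inequality keeps only the pairs with $ss'<0$.

*Proof of Lemma 1.* All constants in this proof are absolute. Put $Y=\|u\|_{(7)}$.

*Step 1: local estimates.* On $I_j=(j,j+1)$, combine Eq. (9) with the interpolation inequality $\|u\|_{L^2}\le\delta\|u\|_{H^2}+C_\delta\|u\|_{H^{-1}}$. This gives

$$
\|u\|_{H^2(I_j)}\le C\|u\|_{H^{-1}(I_j)}+C\|r\|_{L^2(I_j)} .
$$

Sum with weights and absorb $r$ by Eq. (10). For $N\le8$ and $\eta_0$ small,

$$
\|u\|_{(N)}^2+\|u'\|_{(N)}^2+\|u''\|_{(N)}^2\le C\sum_{j\ge0}\frac{\|u\|^2_{H^{-1}(I_j)}}{(1+j)^N}\le C\|u\|_{(N)}^2 .\tag{13}
$$

It therefore suffices to bound $Y$.

If $\phi\in H_0^1(I_j)$, then $u$ vanishes on the support of $\phi(\cdot+j+1)$. Subtract this translate and apply the Cauchy–Schwarz inequality:

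$$
|\langle u,\phi\rangle|^2\le CB^2\int\frac{\min\{4,(j+1)^2\omega^2\}}{\mu(\omega)}|\hat\phi|^2d\omega\le CB^2\ln(2+j)\,\|\phi\|_{H^1}^2 .
$$

By Eq. (13), $\|u\|_{(2)}\le CB$.

*Step 2: a weighted Wronskian identity.* The function $w={\rm Im}(\bar uu')$ obeys $w'={\rm Im}(\bar ur)$, whatever the modulation. Introduce

$$
D(s)=s+1+\frac{i}{10},\qquad M=\frac{s^2}{D^5},\qquad v=Mu .
$$

For $s>0$,

$$
{\rm Im}(\bar vv')=|M|^2w+|v|^2(\arg M)',\qquad(\arg M)'=\frac{1}{2|D|^2}\le\frac1{8s}.
$$

Also $2\pi\int{\rm Im}(\bar vv')\,ds=\int\omega|\hat v|^2d\omega$. Equation (12) therefore gives

$$
\Big(\frac1\pi-\frac18\Big)\int_0^\infty\frac{|v|^2}{s}ds\le\int_0^\infty|M|^2w\,ds+\frac1\pi\int_{-\infty}^0|\omega||\hat v|^2d\omega .\tag{14}
$$

The left side controls the part of $Y^2$ from $s\ge1$. On $[0,1]$, Gronwall's inequality gives $|u|\le C(1+\eta Y)$.

Since $\int_s^\infty|M|^2\le C(1+s)^{-5}$, integration by parts and Hölder's inequality give

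$$
\int_0^\infty|M|^2w\,ds\le C+C\eta\|u\|_{(5)}^2\le C+C\eta\,Y^{6/5}\|u\|_{(2)}^{4/5}\le C+CY^{6/5}.\tag{15}
$$

*Step 3: negative frequencies.* For $1\le j\le5$ one has $D^{-j}=\int_0^\infty d_j(y)e^{iys}dy$, with $|d_j(y)|\le Ce^{-y/20}$. The transform $G_j$ of $u/D^j$ at $\omega$ thus involves $\hat u(\omega')$ only for $\omega'<\omega$. For $\omega<0$, the Cauchy–Schwarz inequality gives

$$
|G_j(\omega)|^2\le C\big(1+|\omega|+\ln_+|\omega|^{-1}\big)\int_{-\infty}^\omega e^{-(\omega-\omega')/20}\mu(\omega')|\hat u(\omega')|^2d\omega' .
$$

Both $v$ and $v_0=Dv$ are fixed linear combinations of the functions $u/D^j$. Integrating over $\omega$, we find

$$
\int_{-\infty}^0\frac{|\hat v|^2+|\hat v_0|^2}{1+|\omega|}\,d\omega\le CB_-^2 .\tag{16}
$$

The function $v_1=v/D$ vanishes at $s=0$ together with its derivative. By Eq. (13) with $N=8$, $\|v_1\|_{H^2(\mathbb R)}\le CY$.

Multiplication by $D$ acts on transforms as $i\partial_\omega+1+i/10$. In $\int_{-\infty}^0|\omega||\hat v|^2d\omega$, express one factor $\hat v$ through $\hat v_1$ and integrate by parts. The factor $|\omega|$ removes the boundary term, and $\partial_\omega\hat v$ is a combination of $\hat v_0$ and $\hat v$. With Eq. (16),

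$$
\int_{-\infty}^0|\omega||\hat v|^2d\omega\le C\int_{-\infty}^0(1+|\omega|)\,|\hat v_1|\,(|\hat v|+|\hat v_0|)\,d\omega\le CYB_- .\tag{17}
$$

For small $\eta_0$, Eqs. (14), (15) and (17) give $Y^2\le C(1+Y^{6/5}+YB_-)$. Hence $Y\le C(1+B_-)$. ∎

### D. The limit of strong modulation

For $\lambda$ large enough, independently of the temperatures,

$$
\lambda|J_{\rm TB}(\lambda\omega)|\ge\tfrac12\kappa_{\rm TB}\,\mu(\omega)\quad\text{for all }\omega .
$$

This follows from (a) when $\lambda|\omega|$ exceeds a fixed frequency, and from (b) below that frequency. If $|u(0)|^2+|u'(0)|^2\le2$, Eqs. (8) and (11) then imply

$$
B_-^2\le\frac{2\pi\lambda^2Q}{\kappa_{\rm TB}},\qquad B^2\le\frac{4\pi\lambda^2(Q+\lambda)}{\kappa_{\rm TB}} .\tag{18}
$$

Consider any sequence of such solutions with $\lambda_n\to\infty$ and $\lambda_n^2Q_n/\kappa_{\rm TB}$ bounded. The durations and modulations are arbitrary. Then $\eta B=O(\lambda_n^{-1/2})$, so Lemma 1 applies.

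Along a subsequence, $u_n\to u$ in $C^1$ on compact subsets of $[0,\infty)$, and also as tempered distributions on $\mathbb R$. The coefficients converge weak-$*$, and $r_n\to0$ locally in $L^2$. The limit therefore solves

$$
u''+ku=0\quad(s>0),\qquad-\theta\le k\le1 .\tag{19}
$$

Since $B_-$ is bounded, $\hat u_n\to\hat u$ weakly in $L^2$ on every compact interval of negative frequencies.

The constants in Lemma 1 are absolute. These conclusions therefore remain valid if $\omega_0$ and the $J_b$ depend on $n$, provided that $\lambda_n$ is large enough for the $n$th model.

## V. Limits on the Covariance Matrix Elements

### A. The variational constant

Let $\mathcal A_\theta$ be the set of real $x\in L^2(0,\infty)$ that solve Eq. (19) for some $k$, with $x(0)=1$ and $x'(0)=0$. Define

$$
\mathcal C_\theta=\inf_{x\in\mathcal A_\theta}I[x],\qquad I[x]=\int_0^\infty\frac{|\hat x(\omega)|^2}{\omega}\,d\omega .\tag{20}
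$$

For $X(s)=\int_0^sx$, the computation behind Eq. (12) gives

$$
I[x]=\frac12\iint\frac{|X(s)-X(s')|^2}{(s-s')^2}\,ds\,ds'\ \ge\ \int_0^\infty\frac{X^2}{s}\,ds .\tag{21}
$$

Sturm comparison gives $x\ge\cos s$ on $[0,\pi/2]$. Keeping the pairs with $s,s'\le\pi/2$ in Eq. (21), we get

$$
I[x]\ge\int_0^{\pi/2}\Big(\frac{\sin^2s}{s}+s\cos^2s\Big)ds>1 .
$$

For an upper bound we use two-level switching, as in frictionless cooling [16]. Start at a zero of $x$ with slope $v$. Take $k=1$ for a time $2\pi/3$, and then $k=0$ for a time $\sqrt3$. This *lobe* ends at a zero with slope $-v/2$ and has area $9v/4$. Repeating it forever gives the *standard tail*, of total area $3v/2$.

Now take $k=1$ for a time $\pi/4$, then $k=0$ for unit time, and then the standard tail. The resulting $x\in\mathcal A_0$ has zero integral, and

$$
\int x^2=\frac{25\pi}{72}+\frac5{12}+\frac{\sqrt3}4,\qquad\int X^2=\frac{11\pi}{24}+\frac{13+9\sqrt3}{20}.
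$$

Since $I[x]\le\pi\|x\|_{L^2}\|X\|_{L^2}$, we conclude that $1<\mathcal C_\theta<7.5$ for every $\theta\in[0,1]$.

### B. Results

The infima below are taken over all $t\ge0$, all admissible modulations and all laser fields.

**Theorem 1.** *There is an absolute constant $c_0>0$ with the following property. For every $\omega_0$ and all densities obeying (a) and (b), there is a $\Lambda_0$ such that, for $\Lambda\ge\Lambda_0$,*

$$
\Big(\sigma_{qq}-\frac{c_0\kappa_{\rm TB}}{\Lambda^4}\Big)\Big(\sigma_{pp}-\frac{c_0\kappa_{\rm TB}}{\Lambda^2}\Big)-\sigma_{qp}^2\ge\frac14 ,\tag{22}
$$

*and both brackets are positive. This holds at all times and temperatures, for every admissible modulation.*

**Theorem 2.** *Fix the model, the temperatures, $g\in\mathbb R$ and $\varpi\ge0$. As $\Lambda\to\infty$,*

$$
\inf\big\langle(p+gq)^2+\varpi^2q^2\big\rangle=\varpi+\frac{\mathcal C_\theta\,\kappa}{\pi\Lambda^2}+o(\Lambda^{-2}).\tag{23}
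$$

The reduced state is Gaussian. Its purity is $1/(1+2\nu)$, where $\nu=\sqrt{\det\sigma}-\frac12$ is the impurity.

**Theorem 3.** *There is an absolute constant $c_1$ such that, for a fixed model, fixed temperatures and all large $\Lambda$,*

$$
\frac{c_0\kappa_{\rm TB}}{\Lambda^3}\le\inf\nu\le\frac{c_1\kappa}{\Lambda^3}.\tag{24}
$$

The lower bounds are derived next, and the upper bounds in Sec. VI.

### C. Derivation of the lower bounds

*Theorem 1.* By the first line of Eq. (7), the claim is equivalent to

$$
Q\ge c_0\kappa_{\rm TB}\big(|\beta|^2\Lambda^{-2}+|\alpha|^2\Lambda^{-4}\big)\quad\text{for all }\alpha,\beta .\tag{25}
$$

Suppose that no $c_0$ works. For each $n$, some model then violates Eq. (25) with $c_0=1/n$ at arbitrarily large $\Lambda$. Normalize $|u_n(0)|^2+|u_n'(0)|^2=1$ and apply Sec. IV D.

By Eq. (18), $B_-\to0$. The limit $u$ is therefore a tempered distribution with spectrum in $[0,\infty)$, and hence the boundary value of a function holomorphic in the upper half-plane. Such a boundary value cannot vanish on an interval unless it vanishes identically [17]. Since $u=0$ for $s<0$, we get $u=0$. This contradicts the normalization, which survives $C^1$ convergence. ∎

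*Theorem 3.* The impurity $\nu$ is the minimum of $Q$ subject to ${\rm Im}(\alpha\bar\beta)=\frac12$. This constraint implies $2|\alpha||\beta|\ge1$, so Eq. (25) gives $\nu\ge c_0\kappa_{\rm TB}\Lambda^{-3}$. ∎

*Theorem 2.* Take $\beta=1$ and $\alpha=g+i\varpi$. The expectation in Eq. (23) is then $\varpi+Q+|\langle A\rangle|^2$. Consider a sequence along which $\lambda_n^2Q_n$ has a finite limit. The limit $x$ from Sec. IV D has initial data $(1,0)$, so it is real.

Weak lower semicontinuity in Eq. (11) gives $\int_{-\infty}^0|\hat x|^2d\omega/|\omega|<\infty$. By reality the same holds for $\omega>0$. Hence $x$ is the sum of an element of $H^{-1}(\mathbb R)$ and a polynomial, the latter coming from $\omega=0$.

Pair $x$ with a test function translated to $-\infty$. The pairing eventually vanishes, and its $H^{-1}$ part tends to zero. The polynomial is therefore zero. Summing the local estimate of Step 1 with $r=0$ now gives $x\in L^2$, so $x\in\mathcal A_\theta$.

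Moreover $\lambda_nt_n\to\infty$. Otherwise $x''=0$ beyond some point, which is impossible for a nonzero $L^2$ solution of Eq. (19). It follows that $u_n\mathbf 1_{[0,\lambda_nt_n]}$ also converges to $x$ as a tempered distribution. Lower semicontinuity in both terms of Eq. (11) gives

$$
\lim\pi\lambda_n^2Q_n\ge(\kappa_{\rm TB}+\kappa_{\rm BB})\,I[x]\ge\kappa\,\mathcal C_\theta .\qquad∎
$$

### D. Limiting cases

We restore units and use the densities of Eq. (3).

i. *Energy.* With $g=0$ and $\varpi=\omega_0$, the lowest mean value of $p^2/2m+m\omega_0^2q^2/2$ is

$$
E_{\min}=\frac{\hbar\omega_0}{2}+\frac{\mathcal C_\theta\,\hbar\,(\gamma\Omega^2+\tau_e\Omega_{\rm BB}^4)}{2\pi\Lambda^2}+o(\Lambda^{-2}).\tag{26}
$$

Neither temperature appears in the leading excess.

ii. *Kinetic temperature.* With $g=\varpi=0$ and no radiation, $\inf\langle p^2\rangle/m\simeq\mathcal C_\theta\hbar\gamma\Omega^2/(\pi\Lambda^2)$. For the same bath, the classical lower bound in Eq. (16) of Ref. [13] behaves as $4k_{\rm B}T\gamma\Omega^2/\Lambda^3$. The two expressions have different exponents, and they cross when $\hbar\Lambda$ is of order $k_{\rm B}T$.

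iii. *Moderate modulation.* The admissible class grows with $\Lambda$. For $\Lambda<\Lambda_0$, Eq. (22) therefore holds with $\Lambda_0$ in place of $\Lambda$. No bounded modulation can approach a pure state, however long it acts.

## VI. Modulations That Attain the Limits

### A. Profiles with a standard tail

**Lemma 2.** *The infimum in Eq. (20) is unchanged if $x$ is required to have zero integral and to end in a standard tail.*

*Proof.* Let $x\in\mathcal A_\theta$ with $I[x]<\infty$. Then $x\in H^2(0,\infty)$. Put

$$
a(R)=|X(R)|+|x(R)|+|x'(R)|,\qquad h(R)=\int\frac{X(s)^2\,ds}{1+|s-R|}.
$$

*Choice of a cutting point.* By Eq. (21), the part of $h$ from outside $[R/2,2R]$ tends to zero. The remaining part of $h$, and also $a^2\ln R$, are integrable at infinity against the infinite measure $dR/(R\ln R)$. Thus $h+a^2\ln R\to0$ along some sequence $R\to\infty$. We work along this sequence.

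*Removal of the old tail.* Let $\psi$ be a smooth step of fixed shape, rising from $0$ to $1$ on $[R,R+1]$. Set $x_R=x\mathbf 1_{s>R}+X(R)\psi'$. The difference $x_R-(X\psi)'$ is supported in $[R,R+1]$, has zero integral, and tends uniformly to zero. By Eq. (21),

$$
I[(X\psi)']\le\iint\psi(s')^2\frac{|X(s)-X(s')|^2}{(s-s')^2}\,ds\,ds'+Ch(R)\to0 .
$$

Since $\sqrt I$ is a norm, $I[x_R]\to0$.

*Construction of a new tail.* Let $\tilde x=x$ up to $R$, and continue with $k=1$ to the next zero. The slope $v$ there obeys $e^{-R}\le|v|\le a$, the lower bound following from Gronwall's inequality. A time-reversed lobe doubles $|v|$. After $O(R)$ such lobes we have $a\le|v|\le2a$, and the integral of $\tilde x$ is still $O(a)$.

Next use lobes of a second kind: $k=0$ for a time $\ell$, then $k=1$ until the slope is $-v$, then $k=0$ for a time $\ell$. Their area is $v(2+\ell^2)$. Two in succession contribute $v(\ell_1^2-\ell_2^2)$. Bounded values of $\ell_1,\ell_2$ therefore make $\int\tilde x=0$ once the standard tail is appended.

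The function $\tilde x_R=\tilde x\mathbf 1_{s>R}+X(R)\psi'$ has zero integral. Its $L^1$ and $L^2$ norms are $O(a)$, and its first absolute moment is $O(aR)$. Its transform is thus bounded by $Ca\min\{1,R|\omega|\}$, which gives $I[\tilde x_R]\le Ca^2\ln R\to0$. Finally $\tilde x-x=\tilde x_R-x_R$, so $I[\tilde x]\to I[x]$. ∎

### B. The waiting stage

Switch off the laser. Hold $k=1$ from time zero until a final window $0\le s\le L$, and let $t\to\infty$ at fixed $\lambda$. On the window, $u$ does not depend on $t$. Define

$$
F(\omega)=u'(0)+i\omega u(0)+\int_0^L(1-k_\lambda)\,u\,e^{-i\omega s}ds .\tag{27}
$$

**Lemma 3.** *Suppose that, as $\lambda\to\infty$, the initial data and $\int_0^L(1+s)|u|\,ds$ stay bounded, $F\to F_*$ pointwise, and*

$$
L=O(\ln\lambda),\qquad u'(L)-iu(L)=O(\lambda^{-2}),\qquad F(0)=O(\lambda^{-1/2}).
$$

*Then*

$$
\lim_{\lambda\to\infty}\lim_{t\to\infty}\pi\lambda^2Q=\kappa\int_{-\infty}^0\frac{|F_*(\omega)|^2}{(1-\omega^2)^2|\omega|}\,d\omega<\infty .\tag{28}
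$$

*Proof.* Let $u_\infty$ be the solution with $k=1$ and both reservoirs coupled for all $s>L$. It decays exponentially by Sec. IV A, and it equals $u$ on $[0,\lambda t]$. Beyond $\lambda t$, the function $u$ solves a stable equation whose data and source are exponentially small in $t$. Hence both $u_b$ converge to $u_\infty$ in $L^2$. The weights in Eq. (11) are bounded at fixed $\lambda$, so the limit $t\to\infty$ replaces both $\hat u_b$ by

$$
\hat u_\infty=\frac{F}{\Delta},\qquad\Delta(\omega)=1-\omega^2-\lambda^{-2}\sum_b\int_0^\infty\chi_b(\tau)e^{-i\lambda\omega\tau}d\tau .
$$

The last term of $\Delta$ is $O(\lambda^{-2}/(1+\lambda|\omega|))$, and ${\rm Im}\,\Delta=\lambda^{-2}\sum_bJ_b(\lambda\omega)$. Therefore

$$
|\Delta|\ge C^{-1}\big(|1-\omega^2|+\lambda^{-3}\big).
$$

We also have $|F'|\le C$ and $\lambda S_b(\lambda\omega)\le C/(|\omega|+\lambda^{-1})$. Inserting $(1-k_\lambda)u=u''+u-r$ in Eq. (27) gives

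$$
F(-1)=[u'(L)-iu(L)]e^{iL}-\int_0^Lr\,e^{is}ds=O(\lambda^{-2}).
$$

Now split the integral in Eq. (11) into four ranges.

- For $\omega\ge\frac12$, the weight is exponentially small in $\lambda$, and the contribution vanishes.
- For $|\omega|\le\frac12$, the constant $F(0)$ contributes $O(\lambda^{-1}\ln\lambda)$. The remainder $F-F(0)$ gives a uniformly bounded integrand.
- For $-2\le\omega\le-\frac12$, the constant $F(-1)$ contributes $O(\lambda^{-4}\lambda^3)$. The remainder $F-F(-1)$ gives a uniformly bounded integrand.
- For $\omega\le-2$, the integrand is at most $C|\omega|^{-3}$.

Dominated convergence proves Eq. (28). ∎

### C. The final window

Take $x$ and its coefficient $k$ as in Lemma 2, and let $u(0)=1$, $u'(0)=(g+i\varpi)/\lambda$. We construct a window with $L=O(\ln\lambda)$ and $u'(L)-iu(L)=O(\lambda^{-2})$. In addition, $u\mathbf 1_{[0,L]}$ and $(1-k_\lambda)u$ will lie within $O(\lambda^{-1/2})$ of $x$ and $(1-k)x$ in $L^1$.

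Since $\int x=0$, Lemma 3 then applies with $F_*=(1-\omega^2)\hat x$ and gives $\pi\lambda^2Q\to\kappa I[x]$. Taking the infimum over $x$ proves the upper bound in Theorem 2.

*The case $\varpi>0$.* Follow $k$ through $j$ lobes of the standard tail, where $4^j\le\lambda<4^{j+1}$. Call the endpoint $L_1$. The transfer matrix of one lobe has eigenvalues $-\frac12$ and $-2$. Every propagator of Eq. (19) within $[0,L_1]$ is therefore $O(\lambda^{1/2})$.

Let $y$ solve Eq. (19) with data $(0,1)$. By Eq. (10), $u''+ku=O(\lambda^{-2}\sup|u|)$ on this interval. Variation of constants gives

$$
u=x+\frac{g+i\varpi}{\lambda}\,y+O(\lambda^{-3/2}\ln\lambda),
$$

and likewise for $u'$. Summing over the lobes, $\int_0^{L_1}|u-x|=O(\lambda^{-1/2})$.

At $L_1$, both $u$ and $u'$ are $O(\lambda^{-1/2})$, while $w=\varpi/\lambda+O(\lambda^{-3})$. The ratio $\rho=u'/u$ consequently lies in a fixed compact subset of the upper half-plane.

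For Eq. (19), $\rho'=-k-\rho^2$. With $k=1$, $\rho$ runs through a full hyperbolic circle about $i$ in time $\pi$. With $k=0$, the point $i/(1-i\ell)$ reaches $i$ in time $\ell$. These points, for $\ell\ge0$, meet every such circle. One segment of each kind thus steers $\rho$ to $i$ in bounded time.

Apply these two segments to the true solution, ending at $L$. On them $u=O(\lambda^{-1/2})$, and the neglected forcing is $O(\lambda^{-5/2})$. Hence $u'(L)-iu(L)=O(\lambda^{-5/2})$. The part of $x$ beyond $L_1$ is $O(\lambda^{-1/2})$ in $L^1$, so all requirements hold.

*The case $\varpi=0$.* Now $u$ is real. Follow $k$ until the first $k=0$ segment of the standard tail. From there, keep $k=0$ until $u$ vanishes, take $k=1$ for a time $2\pi/3$, and repeat. Stop at the first zero $L$ at which $|u'|\le\lambda^{-2}$.

Inductively $\int_0^s|u|\le C$, so $r=O(\lambda^{-3})$. Relative to the amplitude, the forcing on each lobe is $O(\lambda^{-1})$. The duration and contraction ratio of each lobe are therefore those of $x$ up to $O(\lambda^{-1})$. The $j$th lobe contributes $O((j+1)2^{-j}/\lambda)$ to both $L^1$ differences, and $L=O(\ln\lambda)$. Again all requirements hold, and Theorem 2 is proved. ∎

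*The purest state.* Choose $\varphi\in(\pi,3\pi/2)$ with $\cos\varphi=1-\sqrt2$, and set $\ell=-\sin\varphi$ and $L=\varphi+\ell$. Take $k=1$ on $[0,\varphi]$ and $k=0$ on $[\varphi,L]$. Let $u_*$ solve Eq. (19) with $u_*(L)=1$ and $u_*'(L)=i$. Give $u$ the initial data of $u_*$.

Then $u-u_*=O(\lambda^{-2})$ in $C^1[0,L]$, and

$$
F_*(0)=u_*'(0)+\int_\varphi^Lu_*\,ds=(1-i\ell)\sin\varphi+i\cos\varphi+\ell-\frac{i\ell^2}{2}=0 .
$$

By Lemma 3, $\lambda^2Q/\kappa$ tends to an absolute constant. The Wronskian of $u_*$ is $1$, so ${\rm Im}(\alpha\bar\beta)=\lambda$. Hence $\nu\le Q/(2\lambda)\le c_1\kappa\Lambda^{-3}$ for large $\Lambda$ and $t$. This completes the proof of Theorem 3. ∎

Read forward in time, the prescription for approaching Eq. (26) is as follows.

i. Stiffen the trap as far as allowed, and wait until the oscillator has relaxed.

ii. Apply the two matching segments.

iii. Pump parametrically for about $\log_4(\Lambda/\omega_0)$ periods of the standard tail.

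iv. Finish with the time reverse of a nearly minimizing profile of Eq. (20).

## VII. Concluding Remarks

The solution of Ref. [7] describes the evolution under one given modulation. Equations (22)–(24) bound the outcome of all admissible modulations, and the bounds on energy and purity are attained to leading order and in order of magnitude, respectively. Strong driving removes the thermal excitations and the dressing by slow reservoir modes. What remains is zero-point noise at frequencies of order $\Lambda$, which enters only through the tail coefficient $\kappa$.

The results have three limitations. The constant $\mathcal C_\theta$ is characterized exactly but is not evaluated in closed form, and $c_0$ comes from a compactness argument. The asymptotic formulae require $\Lambda$ to exceed the cutoffs of the reservoirs retained, which is restrictive for a realistic radiation form factor. Finally, the waiting time has not been optimized, so the best result at a prescribed duration remains open.

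## References

[1] R. P. Feynman and F. L. Vernon, Ann. Phys. (N.Y.) **24**, 118 (1963).

[2] A. O. Caldeira and A. J. Leggett, Physica A **121**, 587 (1983).

[3] G. W. Ford, M. Kac, and P. Mazur, J. Math. Phys. **6**, 504 (1965).

[4] G. W. Ford, J. T. Lewis, and R. F. O'Connell, Phys. Rev. A **37**, 4419 (1988).

[5] H. Grabert, P. Schramm, and G.-L. Ingold, Phys. Rep. **168**, 115 (1988).

[6] C. Zerbe and P. Hänggi, Phys. Rev. E **52**, 1533 (1995).

[7] L. A. Pachón and P. Brumer, J. Math. Phys. **55**, 012103 (2014), arXiv:1207.3104.

[8] R. Schmidt, A. Negretti, J. Ankerhold, T. Calarco, and J. T. Stockburger, Phys. Rev. Lett. **107**, 130404 (2011).

[9] J. F. Triana, A. F. Estrada, and L. A. Pachón, Phys. Rev. Lett. **116**, 183602 (2016).

[10] X. Wang, S. Vinjanampathy, F. W. Strauch, and K. Jacobs, Phys. Rev. Lett. **110**, 157207 (2013).

[11] L. Masanes and J. Oppenheim, Nat. Commun. **8**, 14538 (2017).

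[12] N. Freitas and J. P. Paz, Phys. Rev. E **95**, 012146 (2017); see also arXiv:1710.11554.

[13] H. Odajima, R. Honma, A. Dechant, and T. Van Vu, "Fundamental Limit on Cooling Underdamped Particles," arXiv:2612.38915 (2026).

[14] M. Büttiker and A. N. Jordan, "Ground State Entanglement Energetics," arXiv:quant-ph/0501018.

[15] M. H. Ruep, "Weakly coupled local particle detectors cannot harvest entanglement," arXiv:2103.13400.

[16] K. H. Hoffmann, P. Salamon, Y. Rezek, and R. Kosloff, Europhys. Lett. **96**, 60015 (2011).

[17] R. F. Streater and A. S. Wightman, *PCT, Spin and Statistics, and All That* (Benjamin, New York, 1964), Chap. 2.
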